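\documentclass{amsart}

\title{A direct proof of properness for Bernoulli jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\renewcommand{\setminus}{\smallsetminus}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\bPi}{\boldsymbol{\Pi}}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\usepackage{etoolbox}
\makeatletter\pretocmd{\@seccntformat}{\S}{}{}\makeatother

\begin{document}

\begin{abstract}
  Clemens and Coskey proved that the $\Gamma$-jump strictly raises the complexity of every Borel equivalence relation with at least two classes, provided that $\Z$ or some $\Z_p^{<\omega}$ is a quotient of a subgroup of $\Gamma$. We give a short, self-contained proof of their theorem. We show that every Borel subset of Cantor space is a continuous preimage of any nontrivial fixed point of the jump. The argument is a single induction on Baire class, whose step is an elementary computation with congruences.
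\end{abstract}

\maketitle

\section{Introduction}

This note concerns jump operators in the hierarchy of Borel equivalence relations. For equivalence relations $E$ and $F$ on Polish spaces $X$ and $Y$, we write $E\leq_B F$ when some Borel map $f\colon X\to Y$ satisfies $x\mathrel{E}x'\iff f(x)\mathrel{F}f(x')$, and we call such a map a \emph{Borel reduction}. We write $E<_B F$ when in addition $F\not\leq_B E$. The following two definitions are due to Clemens and Coskey \cite{clemens-coskey}.

\begin{defn}
  An operation $J$ taking Borel equivalence relations to Borel equivalence relations is a \emph{proper jump operator} if it preserves $\leq_B$, and $E<_B J(E)$ holds for every Borel $E$ with more than one class.
\end{defn}

\begin{defn}
  Given a countable group $\Gamma$ and an equivalence relation $E$ on $X$, two points $x,y\in X^\Gamma$ are related by the \emph{$\Gamma$-jump} $E^{[\Gamma]}$ when there is $\gamma\in\Gamma$ such that
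  \[x(\gamma^{-1}\delta)\mathrel{E}y(\delta)\quad\text{for all $\delta\in\Gamma$.}\]
  We call such a $\gamma$ a \emph{witness} for the pair $(x,y)$.
\end{defn}

The $\Gamma$-jumps are also known as \emph{Bernoulli jumps}. The classical proper jumps are those of Friedman--Stanley \cite{friedman-stanley} and Louveau \cite{louveau}, and the main theorem of \cite{clemens-coskey} adds many Bernoulli jumps to this list. Below, $\Z_p^{<\omega}$ is the direct sum of countably infinitely many copies of $\Z/p\Z$.

\begin{introthm}[Clemens--Coskey]
  \label{introthm:proper}
  Suppose that some subgroup of the countable group $\Gamma$ maps homomorphically onto $\Z$, or onto $\Z_p^{<\omega}$ for a prime $p$. Then the $\Gamma$-jump is a proper jump operator.
\end{introthm}

The original proof has three substantial parts. Solecki \cite{solecki} showed that $\Z^\omega$ and $(\Z_p^{<\omega})^\omega$ have non-Borel orbit equivalence relations. By a theorem of Hjorth \cite{hjorth}, they therefore have Borel orbit equivalence relations of unbounded potential complexity. Finally, Clemens and Coskey reduce all of the latter to iterated jumps, by adapting the analysis of Hjorth--Kechris--Louveau \cite{hjorth-kechris-louveau} to the automorphism group of the full $\Gamma$-tree. For the one group $\Z_2^{<\omega}$ they give a second proof \cite[\S7]{clemens-coskey}, which rests on the lower bounds of \cite[Theorem~5.8]{hjorth-kechris-louveau}.

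We will use none of these results. Instead we derive Theorem~\ref{introthm:proper} from the following statement, in which $E$ is not assumed to be Borel.

\begin{introthm}
  \label{introthm:hard}
  Let $\Gamma$ be as in Theorem~\ref{introthm:proper}, and let $E$ be an equivalence relation on a Polish space $X$ with at least two classes. If $E^{[\Gamma]}\leq_B E$, then every Borel subset of $2^\omega$ is the preimage of $E$ under a continuous map $2^\omega\to X\times X$.
\end{introthm}

The idea is easiest to describe for $\Gamma=\Z$. We show by induction that every Borel function $b\colon2^\omega\to\Z$ can be read off modulo $m$, for any $m\geq2$, from a continuous map into a quotient group whose coset relation reduces to $E$. The key observation is that $b$ is congruent modulo $m$ to a function whose residues modulo the powers of $m+1$ all have \emph{lower} Baire class. A countable product then recovers this function from its residues, and one jump reduces it modulo $m$. The same words apply to $\Z_p^{<\omega}$, viewed as the additive group of the polynomial ring $\F_p[t]$.

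Several ingredients have precedents. Proving properness by exceeding every Borel class is Louveau's strategy \cite{louveau}. The closest relative of our construction is the tower of subgroups of $\Z_2^\omega$ in \cite[\S5]{hjorth-kechris-louveau}, which also alternates countable products with countable extensions, and which was connected to the $\Z_2^{<\omega}$-jump in \cite[\S7]{clemens-coskey}. Diagonal actions of $\Z$ on products of finite cyclic groups were used by Allison and Shani \cite{allison-shani} to show that $E_0^{[\Z^2]}$ is not potentially $\bPi^0_3$. The arithmetic behind our induction step is also the reason that $\Z$ is not $p$-compact in the sense of \cite{solecki}. Lastly, it is known that the complexity of a subgroup bounds the potential complexity of its coset relation from below; see \cite[\S5]{hjorth-kechris-louveau} and \cite[Proposition~3.1]{lupini}. What we add is the coding of Section~\ref{sec:coding}, which supplies the lower bounds directly and for all the groups at once.

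Apart from the Baire category theorem, we rely on just two textbook facts.
\begin{itemize}
  \item A Borel map between Polish spaces has a continuous restriction to some dense $G_\delta$ set \cite[Theorem~8.38]{kechris}.
  \item For every $1\leq\xi<\omega_1$, some Borel subset of $2^\omega$ is not $\bPi^0_\xi$ \cite[Theorem~22.4]{kechris}.
\end{itemize}

In Section~\ref{sec:properties} we collect closure properties of a fixed point of the jump. Section~\ref{sec:coding} contains the induction, and in Section~\ref{sec:properness} we deduce both theorems.

\section{Properties of a fixed point of the $\Gamma$-jump}
\label{sec:properties}

From here through the proof of Theorem~\ref{introthm:hard}, we fix $\Gamma$ and $E$ as in that theorem, with $E^{[\Gamma]}\leq_B E$. Let $R$ be one of the rings $\Z$ or $\F_p[t]$, chosen so that there are a subgroup $\Lambda\leq\Gamma$ and a homomorphism $\pi$ from $\Lambda$ onto the additive group of $R$. In particular $\Gamma$ is infinite. We write $E^{[R]}$ for the jump with respect to this additive group, and $E^S$ for the relation of coordinatewise $E$-equivalence on $X^S$.

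The first lemma is a special case of \cite[Propositions~2.2 and~2.5]{clemens-coskey}. We include a proof, which follows their method of padding with a marker.

\begin{lem}
  \label{lem:fixed}
  We have $E^\omega\leq_B E$ and $E^{[R]}\leq_B E$.
\end{lem}

\begin{proof}
  Let $f$ be a Borel reduction of $E^{[\Gamma]}$ to $E$. For $x\in X$, let $g(x)$ be the image under $f$ of the constant function with value $x$, and let $z$ be the image under $f$ of some function taking two $E$-inequivalent values. Then $g$ is a Borel reduction of $E$ to itself, and no value of $g$ is $E$-equivalent to $z$.

  Given $S\subseteq\Gamma$ and $u\in X^S$, let $\hat u\in X^\Gamma$ equal $g\circ u$ on $S$ and $z$ off $S$. Any witness $\gamma$ for a pair $(\hat u,\hat v)$ must match up the occurrences of $z$, so it satisfies $\gamma S=S$.

  Taking $S=\Gamma\setminus\{1\}$ forces $\gamma=1$. Hence $u\mapsto\hat u$ reduces $E^S$, which is a copy of $E^\omega$, to $E^{[\Gamma]}$.

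  Taking $S=\Lambda$ forces $\gamma\in\Lambda$. For $x,y\in X^R$, an element $\gamma\in\Lambda$ is a witness for $(\widehat{x\circ\pi},\widehat{y\circ\pi})$ exactly when $\pi(\gamma)$ is a witness for $(x,y)$. Hence $x\mapsto\widehat{x\circ\pi}$ reduces $E^{[R]}$ to $E^{[\Gamma]}$. Composing each of the two reductions with $f$ finishes the proof.
\end{proof}

Give $R$ the discrete topology. For a nonempty countable set $I$, the product $R^I$ is a Polish group under addition. We identify each $r\in R$ with the constant function with value $r$, so that $R$ is a subgroup of $R^I$.

\begin{defn}
  A subgroup $H\leq R^I$ is \emph{admissible} if its coset relation $\{(u,v):u-v\in H\}$ on $R^I$ is Borel reducible to $E$.
\end{defn}

\begin{lem}
  \label{lem:closure}
  The following subgroups are admissible:
  \begin{enumerate}
    \item[(a)] the subgroup $\{0\}$ of $R$;
    \item[(b)] the subgroup $\prod_nH_n$ of $R^I$, where $I=\bigsqcup_nI_n$ and each $H_n\leq R^{I_n}$ is admissible;
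    \item[(c)] the subgroup $H+mR$ of $R^I$, where $H\leq R^I$ is admissible and $m\in R$.
  \end{enumerate}
\end{lem}

\begin{proof}
  By Lemma~\ref{lem:fixed}, it is enough to reduce each coset relation to $E^\omega$ or to $E^{[R]}$. For (a), use two $E$-inequivalent points to reduce equality on $2^\omega$, and hence equality on $R$, to $E^\omega$. For (b), the product of the given reductions is a reduction to $E^\omega$.

  For (c), let $h$ be a Borel reduction of the coset relation of $H$ to $E$, and send $u\in R^I$ to the element $(h(u+mr))_{r\in R}$ of $X^R$. Then $k\in R$ is a witness for the images of $u$ and $v$ if and only if $h(u+m(r-k))\mathrel{E}h(v+mr)$ for all $r$, that is, if and only if $u-v-mk\in H$. So the images are $E^{[R]}$-equivalent exactly when $u-v\in H+mR$.
\end{proof}

\section{Coding Borel functions by cosets}
\label{sec:coding}

Let $\B_0$ be the set of continuous functions $2^\omega\to R$. For $0<\alpha<\omega_1$, let $\B_\alpha$ be the set of pointwise limits of sequences from $\B_{<\alpha}=\bigcup_{\beta<\alpha}\B_\beta$. By induction, these Baire classes form an increasing chain of rings of functions, each containing the constants. Their union is a ring closed under pointwise limits of sequences. So the sets whose characteristic functions lie in this union form a $\sigma$-algebra containing the clopen sets, and thus include all Borel sets.

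The following lemma is the heart of the proof. Congruences between functions are meant pointwise.

\begin{lem}
  \label{lem:lift}
  Let $\alpha>0$ and $b\in\B_\alpha$. Let $m\in R$ and $q=m+1$. Then there are a function $s\colon2^\omega\to R$ and functions $s_1,s_2,\ldots\in\B_{<\alpha}$ such that
  \[s\equiv b\pmod m\qquad\text{and}\qquad s\equiv s_n\pmod{q^n}\quad\text{for all $n\geq1$.}\]
\end{lem}

\begin{proof}
  Write $b=\lim_ib_i$ with $b_i\in\B_{<\alpha}$, and put $d_0=b_0$ and $d_{i+1}=b_{i+1}-b_i$. Since $R$ is discrete, at each point only finitely many of the $d_i$ are nonzero, and $b=\sum_id_i$. Define
  \[s=\sum_{i<\omega}q^id_i\qquad\text{and}\qquad s_n=\sum_{i<n}q^id_i.\]
  Then $s_n\in\B_{<\alpha}$ and $s\equiv s_n\pmod{q^n}$. Since $q\equiv1\pmod m$, we also have $s\equiv b\pmod m$.
\end{proof}

By a \emph{modulus} we mean an integer $m\geq2$ if $R=\Z$, and a nonconstant polynomial $m$ if $R=\F_p[t]$. A modulus $m$ is never a unit. Moreover, if $q=m+1$, then $q^n$ is a modulus for every $n\geq1$, and $\bigcap_nq^nR=\{0\}$.

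\begin{defn}
  Let $b\colon2^\omega\to R$ and let $m$ be a modulus. A \emph{code for $b$ modulo $m$} consists of an admissible subgroup $H$ of some $R^I$ and a continuous map $\varphi\colon2^\omega\to R^I$ such that
  \[H\cap R=mR\qquad\text{and}\qquad\varphi(x)-b(x)\in H\quad\text{for all $x\in2^\omega$.}\]
\end{defn}

Thus $R/mR$ embeds in $R^I/H$, and the coset of $\varphi(x)$ records the residue of $b(x)$.

\begin{prop}
  \label{prop:code}
  For all $\alpha<\omega_1$, every $b\in\B_\alpha$ has a code modulo every modulus $m$.
\end{prop}

\begin{proof}
  We use induction on $\alpha$, for all moduli simultaneously. For $\alpha=0$, take $I$ to be a singleton, $H=mR$, and $\varphi=b$. Here $H$ is admissible by Lemma~\ref{lem:closure}(a) and~(c).

  For $\alpha>0$, take $q$, $s$, and $s_n$ from Lemma~\ref{lem:lift}. By the inductive hypothesis, for each $n\geq1$ there is a code $(H_n,\varphi_n)$ for $s_n$ modulo $q^n$, say with $H_n\leq R^{I_n}$. Since $s\equiv s_n\pmod{q^n}$ and $q^nR\subseteq H_n$, we have $\varphi_n(x)-s(x)\in H_n$ for all $x$. Let $I=\bigsqcup_nI_n$, and define
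  \[\varphi(x)=(\varphi_n(x))_n,\qquad H'=\prod_nH_n,\qquad H=H'+mR.\]
  Then $\varphi\colon2^\omega\to R^I$ is continuous, and $H$ is admissible by Lemma~\ref{lem:closure}(b) and~(c).

  A constant lies in $H'$ if and only if it lies in every $H_n$, so $H'\cap R=\bigcap_nq^nR=\{0\}$. As $mR\subseteq R$, it follows that $H\cap R=(H'\cap R)+mR=mR$. Finally, for every $x$ we have
  \[\varphi(x)-b(x)=\bigl(\varphi(x)-s(x)\bigr)+\bigl(s(x)-b(x)\bigr)\in H'+mR=H.\qedhere\]
\end{proof}

\section{Properness of the $\Gamma$-jump}
\label{sec:properness}

It remains to pass from an admissible subgroup to $E$ itself. The reduction which does this is only Borel, so we first translate our continuous map into a set on which the reduction is continuous. For this we apply, in a group of functions, the familiar fact that every element is a difference of two members of any comeager set (compare Pettis's theorem \cite[Theorem~9.9]{kechris}).

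\begin{lem}
  \label{lem:translate}
  Let $C\subseteq R^I$ be a dense $G_\delta$ set and let $\varphi\colon2^\omega\to R^I$ be continuous. Then there is a continuous $\psi\colon2^\omega\to R^I$ such that both $\psi$ and $\psi+\varphi$ take all their values in $C$.
\end{lem}

\begin{proof}
  Fix a complete, translation-invariant, compatible metric on $R^I$. The group $G$ of continuous maps $2^\omega\to R^I$ is complete in the supremum metric, and its translations are isometries.

  If $U\subseteq R^I$ is open and dense, then so is the set of $\psi\in G$ with range contained in $U$. It is open because ranges are compact. It is dense because the locally constant maps are dense in $G$, and the finitely many values of such a map can be moved into $U$ by arbitrarily small changes. Therefore the set $D$ of $\psi\in G$ with range contained in $C$ is comeager in $G$, and so is its translate $D-\varphi$. By the Baire category theorem there is some $\psi\in D\cap(D-\varphi)$.
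\end{proof}

\begin{proof}[Proof of Theorem~\ref{introthm:hard}]
  Let $A\subseteq2^\omega$ be Borel, and let $b\colon 2^\omega\to R$ equal $0$ on $A$ and $1$ off $A$. Then $b$ lies in some $\B_\alpha$. Fix any modulus $m$, and use Proposition~\ref{prop:code} to obtain a code $(H,\varphi)$ for $b$ modulo $m$. Since $1\notin mR=H\cap R$, we have $x\in A$ if and only if $\varphi(x)\in H$.

  Let $h\colon R^I\to X$ be a Borel reduction of the coset relation of $H$ to $E$. Choose a dense $G_\delta$ set $C$ such that $h\restriction C$ is continuous, and take $\psi$ from Lemma~\ref{lem:translate}. Then $h\circ(\psi+\varphi)$ and $h\circ\psi$ are continuous, and
  \[x\in A\iff\varphi(x)\in H\iff h(\psi(x)+\varphi(x))\mathrel{E}h(\psi(x)).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{introthm:proper}]
  The jump of a Borel relation is Borel, since its definition quantifies only over the countable set $\Gamma$. Applying a reduction in each coordinate shows that the jump preserves $\leq_B$, and sending points to constant functions shows that $E\leq_B E^{[\Gamma]}$.

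  Now let $E$ be Borel with at least two classes, and choose $\xi<\omega_1$ such that $E$ is $\bPi^0_\xi$. If we had $E^{[\Gamma]}\leq_B E$, then by Theorem~\ref{introthm:hard} every Borel subset of $2^\omega$ would be $\bPi^0_\xi$, which is false. Hence $E<_B E^{[\Gamma]}$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{allison-shani}
Shaun Allison and Assaf Shani.
\newblock Actions of tame abelian product groups.
\newblock {\em J. Math. Log.}, 23(3):2250028, 2023.

\bibitem{clemens-coskey}
John~D. Clemens and Samuel Coskey.
\newblock New jump operators on equivalence relations.
\newblock {\em J. Math. Log.}, 22(3):2250015, 2022.
\newblock arXiv:2008.06613.

\bibitem{friedman-stanley}
Harvey Friedman and Lee Stanley.
\newblock A {B}orel reducibility theory for classes of countable structures.
\newblock {\em J. Symbolic Logic}, 54(3):894--914, 1989.

\bibitem{hjorth}
Greg Hjorth.
\newblock An absoluteness principle for {B}orel sets.
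\newblock {\em J. Symbolic Logic}, 63(2):663--693, 1998.

\bibitem{hjorth-kechris-louveau}
Greg Hjorth, Alexander~S. Kechris, and Alain Louveau.
\newblock Borel equivalence relations induced by actions of the symmetric group.
\newblock {\em Ann. Pure Appl. Logic}, 92(1):63--112, 1998.

\bibitem{kechris}
Alexander~S. Kechris.
\newblock {\em Classical descriptive set theory}, volume 156 of {\em Graduate Texts in Mathematics}.
\newblock Springer-Verlag, New York, 1995.

\bibitem{louveau}
Alain Louveau.
\newblock On the reducibility order between {B}orel equivalence relations.
\newblock In {\em Logic, methodology and philosophy of science, {IX} ({U}ppsala, 1991)}, volume 134 of {\em Stud. Logic Found. Math.}, pages 151--155. North-Holland, Amsterdam, 1994.

\bibitem{lupini}
Martino Lupini.
\newblock Complexity classes of {P}olish subgroups.
\newblock {\em arXiv:2202.01965}, version of November 2026.

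\bibitem{solecki}
S\l{}awomir Solecki.
\newblock Equivalence relations induced by actions of {P}olish groups.
\newblock {\em Trans. Amer. Math. Soc.}, 347(12):4765--4777, 1995.

\end{thebibliography}

\end{document}
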